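# Decay along uniqueness sets in Bergman spaces and in growth spaces of fixed type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a nonzero function in a Bergman space, or in a Korenblum space of fixed type, can decay along a separated uniqueness set for that same space. This answers a question of Borichev and Lyubarskii. The critical rate differs from the rates known for $H^\infty$ and for the Korenblum algebra. More generally, we find the exact order of the extra growth needed to turn decay on a separated set into vanishing on that set. The theorems of Borichev and Lyubarskii follow in a stronger form and for a larger class of weights.

## 1. Introduction

For $z$ in the unit disc $\mathbb D$ put $t(z)=\log\frac1{1-|z|}$. If $\Theta$ is a function on $[0,\infty)$ and $z$ is a point of the disc, we abbreviate $\Theta(t(z))$ to $\Theta(z)$. Put
$$A(\Theta)=\{f\in\operatorname{Hol}(\mathbb D):\ \log|f(z)|\le \Theta(z)+c_f\}.$$
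Throughout, $M:[0,\infty)\to(0,\infty)$ is nondecreasing. We call $f$ *$M$-small on* $E\subset\mathbb D$ if
$$\log|f(\lambda)|\le -M(t(\lambda)),\qquad \lambda\in E.$$
A set $E$ is a *zero set* for a space $X$ if some $g\in X\setminus\{0\}$ vanishes on it. Otherwise it is a *uniqueness set*.

### Known results

Lyubarskii and Seip [LS] proved that no nonzero bounded function is $M$-small on a hyperbolically separated non-Blaschke sequence if and only if $\int^\infty dt/M(t)<\infty$. See [PT] and the survey [EE] for refinements for bounded functions.

Borichev and Lyubarskii [BL] studied $\mathcal A_s^r=A(rt^s)$ and the algebras $\mathcal A_s=\bigcup_r\mathcal A^r_s$, $s>0$. Put $\beta=\max(0,s-1)$ and measure separation on the scale $(1-|z|)t(z)^{-\beta/2}$. Consider the sets that contain, for *every* $r$, a separated uniqueness set for $\mathcal A_s^r$. They proved that no nonzero $f\in\mathcal A_s$ is $M$-small on such a set if and only if
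$$\int^\infty\frac{t^\beta\,dt}{M(t)}<\infty. \tag{1}$$

Their proof uses the Korenblum–Seip density conditions, which do not decide whether a set of critical density is a zero set. They asked for analogous results for the Bergman space and for $\mathcal A_s^r$, $0<s<1$ [BL, Question 1.6 of the arXiv version]. The later paper [BLMT] treats decay along radii. To my knowledge, the question has remained open, and (1) is the best previous result for these spaces.

### New results

A *weight* is a $C^2$ function $\varphi:[0,\infty)\to[1,\infty)$ with $\varphi'>0$ such that
$$\varphi(t)\to\infty,\qquad t\varphi'(t)=O(\varphi(t)),\qquad \varphi''(t)=o(\varphi'(t))\qquad(t\to\infty).$$
Examples, after modification on a bounded interval, are $rt^s$, $t^s(\log t)^b$, $\log t$ and $\log\log t$.

Put $\sigma=1+\varphi'$. We call $E$ *separated* if, for some $\varepsilon>0$, the discs with centres $\lambda\in E$ and radii $\varepsilon(1-|\lambda|)\sigma(\lambda)^{-1/2}$ are disjoint. For bounded $\varphi'$ this is hyperbolic separation. For $\varphi=rt^s$ it is the separation used in [BL].

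When $\varphi'$ is bounded and $0<p<\infty$, let $A^p(\varphi)$ consist of the holomorphic $f$ with
$$\int_{\mathbb D}|f(z)|^pe^{-p\varphi(z)}\varphi'(t(z))\frac{dA(z)}{1-|z|}<\infty,$$
where $dA$ is normalized area. The choice $\varphi=1+(1+\alpha)t/p$ gives the standard Bergman space $A^p_\alpha$, $\alpha>-1$.

**Theorem 1.** *Let $X=A(\varphi)$, or let $X=A^p(\varphi)$ with $\varphi'$ bounded. The following are equivalent.*

1. *Every $f\in X$ that is $M$-small on a separated uniqueness set for $X$ vanishes identically.*
2. $\displaystyle\int_0^\infty\frac{\sigma(t)\varphi(t)}{M(t)}\,dt<\infty$.

For every $A^p_\alpha$ the criterion is therefore $\int^\infty t\,dt/M(t)<\infty$. For $\mathcal A_s^r$, with any $r,s>0$, it is $\int^\infty t^{s+\beta}dt/M(t)<\infty$. This answers both parts of the question in [BL].

The next theorem describes the whole range between (1) and this stronger condition. Define
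$$\psi(t)=\int_0^\infty\frac{\sigma(x)\min\{\varphi(x),\varphi(t)\}}{M(x)}\,dx .$$
This function is finite exactly when $\int\sigma/M<\infty$, and then $\psi=o(\varphi)$ by dominated convergence. It is bounded exactly when $\int\sigma\varphi/M<\infty$.

**Theorem 2.**

(a) *Suppose $\int\sigma/M<\infty$. If a nonzero $f\in A(\varphi)$ is $M$-small on a separated set $E$, then $E$ is a zero set for $A(\varphi+C\psi)$ for some $C$.*

(b) *Let $\omega\ge1$ be nondecreasing, with $\omega/\varphi$ nonincreasing and tending to $0$. Suppose $\psi\ne O(\omega)$, where $\psi\equiv\infty$ is allowed. Then some nonzero $f\in A(\varphi)$ is $M$-small on a separated set that is a uniqueness set for $A(\varphi+C\omega)$ for every $C$.*

For example, let $\varphi=1+rt$ and $M=(1+t)^a$. The optimal extra term has order $t^{2-a}$ for $1<a<2$ and order $\log t$ for $a=2$. It is bounded for $a>2$.

**Theorem 3.**

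(a) *Suppose $\int\sigma/M<\infty$ and $0<b<b'$. If $f\in A(b\varphi)$ is $M$-small on a separated uniqueness set for $A(b'\varphi)$, then $f=0$.*

(b) *Suppose $\int\sigma/M=\infty$. Then some nonzero bounded $f$ is $M$-small on a set that contains, for every $b$, a separated uniqueness set for $A(b\varphi)$. If $\varphi'\to0$, one separated set serves for all $b$.*

For $\varphi=t^s$, Theorem 3 contains Theorems 1.1–1.3 of [BL].

The proofs use no description of zero sets. Several devices have earlier sources. The kernel in Lemma 2 is Luecking's [L]. The regularization of $M$ and the dyadic Cantor sets follow [LS, PT, BL]. Products with equally spaced zeros on circles go back to Horowitz [H]; see also [S]. Testing zero sets against Jensen measures is a method developed by Khabibullin [K].

## 2. Conventions

For $\Theta=\varphi,\varphi',\sigma,M,\psi,\omega$ write $\Theta_n=\Theta(n\log2)$. The definition of a weight gives the following facts.

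- We have $\varphi(2t)\le C\varphi(t)$, so $\varphi$ grows at most polynomially. Also $\sigma\le C\varphi$.
- For $\Theta=\varphi,\varphi',\sigma$ we have $\Theta(t+x)/\Theta(t)\to1$ as $t\to\infty$, uniformly for bounded $x$. In particular $\varphi_{n+1}-\varphi_n\asymp\varphi'_n$.
- We have $\varphi(t+x)\le Ce^{x/2}\varphi(t)$ for $t,x\ge0$.

If $\psi$ is finite, it is continuous and nondecreasing, and $\psi/\varphi$ is nonincreasing. Hence the last inequality also holds for $\psi$. By monotonicity of $M$,
$$\psi(t)\asymp\sum_{n\ge0}\frac{\sigma_n}{M_n}\min\{\varphi_n,\varphi(t)\}. \tag{2}$$

If $f\in A^p(\varphi)$, monotonicity of integral means and the identity $\int_t^\infty e^{-p\varphi}\varphi'=e^{-p\varphi(t)}/p$ show that the mean of $|f|^p$ on $|z|=r$ is at most $Ce^{p\varphi(t(r))}$. By concavity of the logarithm,
$$\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta\le\varphi(t(r))+C_f. \tag{3}$$
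This also holds, trivially, for $f\in A(\varphi)$.

We write $\rho(z,a)=|z-a|/|1-\bar az|$ and $G=\log(1/\rho)$. Riesz measures are normalized so that $\log|z|$ has mass one. The set of zeros of $f$ is $Z(f)$.

## 3. From decay to vanishing

Let $f\ne0$ belong to $A(\varphi)$ or $A^p(\varphi)$ and be $M$-small on a separated set $E$. Put $r_n=1-2^{-n}$ and $E_n=\{\lambda\in E:r_n\le|\lambda|<r_{n+1}\}$.

Finitely many points do not affect the property of being a zero set, so we assume $E=\bigcup_{n\ge3}E_n$. Replacing $f$ by $cf/z^k$ with $c$ small, we assume that $u=\log|f|$ is finite at $0$, and that $u\le\varphi$ in the case $f\in A(\varphi)$.

Let $D_\lambda$ be the disc with centre $\lambda$ and radius $\ell_\lambda=\varepsilon(1-|\lambda|)\sigma(\lambda)^{-1/2}$. Choose $\varepsilon\le1/10$ so that the concentric discs $4D_\lambda$ are disjoint. Define
$$d_\lambda=\min\Big\{1,\frac{\operatorname{dist}(\lambda,Z(f))}{\ell_\lambda}\Big\},\qquad \nu=\sum_{\lambda\in E}d_\lambda\delta_\lambda,\qquad U_n=\sum_{\lambda\in E_n}d_\lambda G(\cdot,\lambda).$$
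The number $d_\lambda$ measures the cost of placing a zero at $\lambda$, either by moving a nearby zero of $f$ or by creating a new one.

**Lemma 1.** *Let $n\ge3$ and let $H\ge u^+$ be harmonic in $r_{n+2}\mathbb D$. Then $U_n\le c_n(H-u)$ on $|z|=r_{n-1}$, where $c_n=C\sigma_n/M_n$ and $C$ is independent of $n$ and $H$.*

*Proof.* The function $w=H-u$ is nonnegative and superharmonic, and $w\ge M_n$ on $E_n$. Let $k_\lambda$ be the number of zeros of $f$ in $D_\lambda$, and let $\bar w_\lambda$ be the average of $w$ over $D_\lambda$. If $d_\lambda>0$, Jensen's formula on circles centred at $\lambda$ gives $w(\lambda)\le\bar w_\lambda+k_\lambda\log(1/d_\lambda)$. Thus in all cases
$$d_\lambda M_n\le \bar w_\lambda+k_\lambda,\qquad\lambda\in E_n. \tag{4}$$

Put $h=2^{-n}$. The discs $D_\lambda$, $\lambda\in E_n$, lie in the annulus $R=\{h/3\le1-|\zeta|\le3h/2\}$. Let $|z|=r_{n-1}=1-2h$ and $\zeta\in R$. Both $G(z,\zeta)$ and the Green function of $r_{n+2}\mathbb D$ are comparable to $h^2/|z-\zeta|^2$. The Poisson kernel of $|\zeta|\mathbb D$ at $(z,\zeta)$ is comparable to $h/|z-\zeta|^2$.

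The Riesz representation of $w$, and the Poisson inequality for $w$ integrated over the circles in $R$, therefore give
$$\sum_{a\in Z(f)\cap R}\frac{h^2}{|z-a|^2}\le Cw(z),\qquad \int_R\frac{w(\zeta)}{|z-\zeta|^2}\,dA(\zeta)\le Cw(z),$$
with zeros counted by multiplicity. We have $|z-\zeta|\asymp|z-\lambda|$ for $\zeta\in D_\lambda$, and $h^2/\ell_\lambda^2\asymp\sigma_n$. Hence
$$\sum_{\lambda\in E_n}(\bar w_\lambda+k_\lambda)G(z,\lambda)\le C\sigma_nw(z).$$
Now apply (4). ∎

**Lemma 2.** *Let $\Psi=1$, or let $\Psi=\psi$ with $\psi$ finite. Suppose $v$ is subharmonic in $\mathbb D$, $v(0)>-\infty$, $v\le C\Psi$, and its Riesz measure $\mu$ satisfies $\mu\ge\nu$. Then there is a holomorphic $g\ne0$ that vanishes on $E$ and satisfies*
$$\log|g|\le u+C'\Psi\quad\text{outside }\bigcup_\lambda2D_\lambda .$$
*If $f\in A(\varphi)$, then $g\in A(\varphi+C''\Psi)$. If $f\in A^p(\varphi)$ and $\Psi=1$, then $g\in A^p(\varphi)$.*

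*Proof.* Define kernels
$$Q(z,a)=\frac{(1-|a|^2)^2}{|1-\bar az|^2},\qquad \Gamma=\log\frac1\rho-\frac{1-\rho^2}2,\qquad \mathcal E=\frac{|z|^2}2Q-\Gamma .$$
Then $\Gamma\ge(1-\rho^2)^2/4$, and a direct computation gives
$$\mathcal E(z,a)=\log\rho(z,a)+\frac{1-|a|^2}{2}\operatorname{Re}\frac{1+\bar az}{1-\bar az}.$$
Thus $\mathcal E(z,a)-\log|z-a|$ is harmonic in $z$. Also $\mathcal E(z,a)=O((1-|a|)^2)$ as $|a|\to1$, locally uniformly in $z$.

*A harmonic correction.* Apply Jensen's formula to $v$ composed with a disc automorphism and integrate over the radius. Wherever $v(z)$ is finite, this gives
$$v(z)+\int\Gamma(z,a)\,d\mu(a)=\int_{\mathbb D}v\Big(\frac{z-\zeta}{1-\bar z\zeta}\Big)dA(\zeta)\le C\Psi(z). \tag{5}$$
For the inequality, use $t\big(\frac{z-\zeta}{1-\bar z\zeta}\big)\le t(z)+t(\zeta)+\log2$, the bound $\Psi(t+x)\le Ce^{x/2}\Psi(t)$, and the integrability of $(1-|\zeta|)^{-1/2}$.

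Taking $z=0$ shows that $\int(1-|a|^2)^2d\mu<\infty$. Consequently $v=H+\int\mathcal E(\cdot,a)\,d\mu(a)$ with $H$ harmonic. By (5) and continuity, $H+\frac{|z|^2}2\int Q\,d\mu\le C\Psi$ everywhere. Since $Q\le4|z|^2Q+4(1-|a|^2)^2$, we get
$$8H(z)+\sum_\lambda d_\lambda Q(z,\lambda)\le C\Psi(z). \tag{6}$$

*Moving the zeros.* If $d_\lambda=1$, put $e_\lambda=\mathcal E(\cdot,\lambda)$. Otherwise choose a zero $a_\lambda\in D_\lambda$ of $f$ nearest to $\lambda$, and put $e_\lambda=\mathcal E(\cdot,\lambda)-\mathcal E(\cdot,a_\lambda)$. We claim that
$$e_\lambda(z)\le C_*d_\lambda Q(z,\lambda),\qquad z\notin2D_\lambda . \tag{7}$$
For $d_\lambda=1$ this follows from $\Gamma\ge0$. For the other case, note that $|\nabla_aQ|\le CQ/(1-|a|)$ and
$$|\nabla_a\Gamma|=\frac{(1-\rho^2)^2}{\rho\,(1-|a|^2)}\le4Q\Big(\frac1{|z-a|}+\frac1{1-|a|^2}\Big).$$
So $|\nabla_a\mathcal E(z,a)|\le CQ(z,\lambda)/\ell_\lambda$ for $a\in D_\lambda$ and $z\notin2D_\lambda$. Integration along $[a_\lambda,\lambda]$, which has length $d_\lambda\ell_\lambda$, proves (7).

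On a compact set, the same estimates give $|e_\lambda|\le Cd_\lambda(1-|\lambda|)^2$ for all but finitely many $\lambda$. These bounds are summable. The points $a_\lambda$ are distinct zeros of $f$. Hence
$$u+\sum_\lambda e_\lambda+8C_*H$$
is subharmonic, and its Riesz measure is a locally finite sum of positive integer point masses that charges every point of $E$. It therefore equals $\log|g|$ for a holomorphic $g\ne0$ vanishing on $E$. The asserted bound follows from (6) and (7).

*Inside the discs.* On $2D_\lambda$ the second derivatives of $z\mapsto\varphi(t(z))$ are $O(\ell_\lambda^{-2})$. This function is thus within $O(1)$ of an affine function there. Also $\Psi\asymp\Psi(\lambda)$ there. If $f\in A(\varphi)$, the maximum principle gives $\log|g|\le\varphi+C''\Psi$ in $2D_\lambda$.

If $f\in A^p(\varphi)$ and $\Psi=1$, subharmonicity gives
$$\int_{2D_\lambda}|g|^pdA\le\int_{4D_\lambda\setminus2D_\lambda}|g|^pdA\le C\int_{4D_\lambda}|f|^pdA.$$
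The density defining $A^p(\varphi)$ is uniformly comparable to a constant on each $4D_\lambda$. Summing over $\lambda$ gives $g\in A^p(\varphi)$. ∎

**Proof of Theorem 1, 2 ⇒ 1.** In Lemma 1 take for $H$ the Poisson integral of $u^+$ in $r_{n+2}\mathbb D$. The minimum principle and (3) give
$$U_n(0)\le c_n(H(0)-u(0))\le C\sigma_n\varphi_n/M_n.$$
These numbers are summable. So $v=-\sum U_n$ satisfies the hypotheses of Lemma 2 with $\Psi=1$, and $E$ is a zero set for $X$. ∎

**Proof of Theorem 2(a).** Lemma 1 with $H\equiv\varphi_{n+2}$ gives $U_n+c_nu\le c_n\varphi_{n+2}$ on $|z|=r_{n-1}$. Put
$$P_n(z)=2\varphi_{n+2}\frac{\log(|z|/r_{n-2})}{\log(r_{n-1}/r_{n-2})},\qquad
s_n=\begin{cases}\max\{U_n+c_nu,\ c_nP_n\},&|z|\le r_{n-1},\\ c_nP_n,&|z|>r_{n-1}.\end{cases}$$
The function $U_n$ is harmonic in $r_n\mathbb D$, and $s_n=c_nP_n$ near $|z|=r_{n-1}$. Hence $s_n$ is subharmonic. So is $v_n=s_n-U_n$. Its Riesz measure dominates $\nu|_{E_n}$, and $v_n(0)=c_nu(0)$.

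For $|z|\le r_{n-2}$ we have $P_n\le0$, so $v_n\le c_n\varphi(z)$. Everywhere we have $v_n\le Cc_n\varphi_{n+2}$. Together these give
$$v_n(z)\le Cc_n\min\{\varphi_n,\varphi(z)\}.$$
Since $\sum c_n<\infty$, the positive parts of the $v_n$ are locally uniformly summable. Thus $v=\sum v_n$ is subharmonic and finite at $0$. Its Riesz measure dominates $\nu$, and $v\le C\psi$ by (2). Apply Lemma 2. ∎

**Proof of Theorem 3(a).** Apply Theorem 2(a) to the weight $1+b\varphi$ and use $\psi=o(\varphi)$. ∎

## 4. Tools for the examples

From now on put $y=y(z)=\log(1/|z|)$ and $\Phi(y)=\varphi(\log^+(1/y))$. Since $t(z)=\log(1/y)+O(y)$ near the circle, we have $\Phi(y(z))=\varphi(z)+O(1)$.

*Level $n$* is the annulus $2^{-n-1}<y\le2^{-n}$. On it, $t(z)\le(n+2)\log2$.

An *$n$-arc* is one of the $2^n$ half-open dyadic arcs of the unit circle $\mathbb T$. For $F\subset\mathbb T$, let $\pi_n(F)$ be the proportion of $n$-arcs that meet $F$. Let $\Omega_n(F)$ be the set of points $z$ of level $n$ such that $z/|z|$ lies in one of these arcs.

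Fix $n_0\ge1$ so that $|\varphi''|\le\varphi'/2$ for $t\ge n_0\log2$, and so that $\varphi_{n+1}/\varphi_n$ and $\sigma_{n+1}/\sigma_n$ are at most $1.04$ for $n\ge n_0$.

### Regularizing $M$

**Lemma 3.** *There are powers of two $m_n$, with $m_0=1$, $m_{n+1}/m_n\in\{1,2\}$ and $c\varphi_n\le m_n\le2^{n/2}$, and a set $\mathcal G\subset\mathbb N$, with these properties.*

(a) *$m_n\ge M_{n+2}+\varphi_{n+2}$ for $n\in\mathcal G$.*

(b) *If $0<a_{n+1}\le1.1a_n$ for $n\ge N$, then for all $L\ge N$,*
$$\sum_{n=N}^L\frac{a_n}{m_n}\le10\Big(a_N+\sum_{n\in\mathcal G\cap[N,L]}\frac{a_n}{m_n}\Big).$$

(c) *If $\sum\sigma_n/m_n<\infty$, then $m_n\le CM_{n+2}$.*

*Proof.* Put $M_n^*=M_{n+2}+\varphi_{n+2}$, $b_0=1$ and $b_n=\min\{\sqrt2\,b_{n-1},2M_n^*\}$. This sequence is nondecreasing. Let $m_n$ be the power of two in $(b_n/2,b_n]$, and let $\mathcal G=\{n:b_n=2M_n^*\}$. We have $b_n\ge\min_{i\le n}2^{(n-i)/2}\varphi_i/\varphi_0\ge c\varphi_n$. The initial assertions and (a) follow.

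If $n>N$ and $n\notin\mathcal G$, then $a_n/b_n\le0.8\,a_{n-1}/b_{n-1}$. Summing geometric series gives (b).

For (c), note that $(\varphi_n-\varphi_i)/m_n\le C\sum_{l\ge i}\sigma_l/m_l$ for $n>i$. Thus $\varphi_n=o(m_n)$. Now use $m_n\le2M_n^*$. ∎

In particular, $\sigma_n\le Cm_n$. Put
$$n_k=\min\{n:\varphi_n\ge2^{k+1}\},\qquad T_k=4n_k .$$
For large $k$ we have $n_{k+1}>n_k\ge\max(k,n_0)$, and $\varphi_n\asymp2^k$ for $n_k\le n\le T_{k+1}$.

**Lemma 4.** *Under the hypotheses of Theorem 2(b), there is a constant $C_0$ such that for every large $k_*$ and every $J$ there are $K\ge k_*$ and $L\ge T_K$ with*
$$\sum_{n=T_K}^L\frac{\sigma_n}{m_n}\le C_0,\qquad S:=\sum_{n\in\mathcal G\cap[T_{k_*},L]}\frac{\sigma_n\min\{\varphi_n,\varphi_{T_K}\}}{m_n}\ge J\omega_{T_K}. \tag{8}$$

*Proof.* Put $a_n=\sigma_n\min\{\varphi_n,\varphi_{T_K}\}$. By Lemma 3(b),
$$S\ge\frac1{10}\sum_{n\le L}\frac{a_n}{m_n}-C(k_*),$$
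where $C(k_*)$ is independent of $K$ and $L$.

Suppose $\sum\sigma_n/m_n=\infty$. The terms of this series are bounded, so for each $K$ we can choose $L$ with the first sum in (8) in $[1,C_0]$. Then $S\ge\varphi_{T_K}/10-C(k_*)$. This suffices for large $K$, because $\omega=o(\varphi)$.

Suppose the series converges. The first condition is then automatic. By Lemma 3(c) and (2), $\psi$ is finite and $\psi_{T_K}\le C+C\sum_na_n/m_n$. Between the indices $T_K$ and $T_{K+1}$, both $\psi$ and $\omega$ vary by a bounded factor, because $\varphi$ does. Hence $\psi_{T_K}/\omega_{T_K}$ is unbounded. Choose $K$ making this ratio large, and then choose $L$ large. ∎

### A grid and a product

For $n\ge n_0$ put $q_n=\lceil\sqrt{\sigma_n}\rceil$. Divide $[2^{-n-1},2^{-n}]$ into $q_n$ intervals of length $\Delta_n=2^{-n-1}/q_n$. List all the endpoints as $y_0>y_1>\cdots$, and put $y_i^*=(y_i+y_{i+1})/2$.

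Let $\Lambda$ consist of the points $\exp(-y_i^*+\mathrm i\theta)$ with $\theta\in2\pi2^{-n}q_n^{-1}\mathbb Z$, where $n$ is the level of $y_i^*$. Over each $n$-arc there are exactly $q_n^2$ points of $\Lambda$ in level $n$. Thus
$$\tfrac12\sigma_n\pi_n(F)\le\sum_{a\in\Lambda\cap\Omega_n(F)}y(a)\le4\sigma_n\pi_n(F). \tag{9}$$

**Lemma 5.** *Suppose $\Phi_0\in C^2(0,y_0]$ and $y^2\Phi_0''(y)\asymp\varphi'(\log(1/y))$. Then there is a holomorphic $f_0$ with simple zeros such that $Z(f_0)\cap\Lambda=\emptyset$, the set $Z(f_0)\cup\Lambda$ is separated, and*
$$\big|\log|f_0(z)|-\Phi_0(y)\big|\le C\quad\text{on all the circles }y=y_i^*. \tag{10}$$
*Moreover, $\log|f_0|\le\Phi_0+C$ for all $y\le y_0$.*

*Proof.* Let $-s_i$ be the slope of the chord of $\Phi_0$ over $[y_{i+1},y_i]$. For $i\ge1$ put $N_i=\lfloor s_i\rfloor-\lfloor s_{i-1}\rfloor\ge0$. If $y_i$ is in level $n$, then $s_i-s_{i-1}\asymp2^n\varphi_n'/q_n$. Since $q_n^2\asymp1+\varphi_n'$, it follows that
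$$1+2^{-n}N_i\asymp q_n. \tag{11}$$

The piecewise linear interpolant of $\Phi_0$ at the nodes $y_i$ differs from $\Phi_0$ by $O(1)$, because $\Phi_0''=O(\Delta_n^{-2})$ in level $n$. Its slopes differ by $O(1)$ from those of $\sum_iN_i(y_i-y)^+$. Therefore
$$\sum_iN_i(y_i-y)^+=\Phi_0(y)+O(1),\qquad 0<y\le y_0. \tag{12}$$

Define
$$f_0(z)=\prod_{i:\,N_i>0}\frac{1-(ze^{y_i})^{N_i}}{1-(ze^{-y_i})^{N_i}}.$$
On a compact set, for large $i$, the $i$th factor is $1+O(N_iy_ie^{-cN_i})=1+O(y_i)$. Since $\sum y_i\le\sum q_n2^{-n}<\infty$, the product converges. It has $N_i$ equally spaced zeros on the circle $y=y_i$. By (11), the assertions about its zeros hold.

Let $\xi_i$ be the logarithm of the modulus of the $i$th factor, minus $N_i(y_i-y)^+$. With $\zeta=(z/|z|)^{N_i}$,
$$\xi_i=\log|1-\zeta e^{-N_i|y-y_i|}|-\log|1-\zeta e^{-N_i(y+y_i)}| .$$
The derivative of $x\mapsto\log|1-\zeta e^{-x}|$ has modulus at most $1/(e^x-1)\le e^{-x/2}/x$. Hence
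$$|\xi_i|\le\int_{|y-y_i|}^{y+y_i}e^{-N_ix/2}\,\frac{dx}x .$$

Let $y$ be one of the midpoints in level $l$, and let $y_i$ be in level $n$.

- If $|n-l|\ge2$, then $|y-y_i|\ge\frac12\max(y,y_i)$. By (11), $|\xi_i|\le C2^{-|n-l|}e^{-N_iy_i/4}\le C2^{-|n-l|}/q_n$. There are $q_n$ nodes in level $n$, so these terms have bounded sum.
- If $|n-l|\le1$, then (11) gives $N_ix\ge cx/\Delta_l-C$ on the interval of integration. Since $|y-y_i|\ge\Delta_l/2$, we get $|\xi_i|\le Ce^{-c'|y-y_i|/\Delta_l}$. These terms also have bounded sum.

Together with (12), this proves (10). Between consecutive midpoints, $\Phi_0$ is within $O(1)$ of its chord. The last assertion therefore follows from the three circles theorem. ∎

### A Jensen formula adapted to a set

**Lemma 6.** *Let $\emptyset\ne F\subset\mathbb T$, $0<\epsilon\le1$ and $L\in\mathbb N$. Put*
$$V(z)=\Big(y(z)-\epsilon\inf_{\zeta\in F}\operatorname{Re}(1-\bar\zeta z)-\epsilon2^{-L}\Big)^+ .$$
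*Then $V\ge(1-C_1\epsilon)y$ on $\Omega_n(F)$ for $n\le L$, with $C_1\ge1$ absolute. There is a probability measure $\mu$ supported in $\{y\ge\epsilon2^{-L}\}$ such that*
$$\log|h(0)|+\sum_{a\in Z(h)}V(a)=\int\log|h|\,d\mu \tag{13}$$
*for all $h\in\operatorname{Hol}(\mathbb D)$ with $h(0)\ne0$, zeros being counted by multiplicity. With $C$ depending only on $\varphi$,*
$$\int\varphi(z)\,d\mu(z)\le C\Big(\varphi\big(\log\tfrac1\epsilon\big)+\sum_{n\le L}\varphi_n'\pi_n(F)\Big). \tag{14}$$

*Proof.* If $\alpha\in[0,\pi]$ is the angle between $z$ and $\zeta$, then
$$c\alpha^2\le\operatorname{Re}(1-\bar\zeta z)\le y+\alpha^2/2.$$
The upper bound gives the first assertion.

The function $W=V+\log|z|$ is the maximum of $\log|z|$ and a convex function. It is continuous and subharmonic, and equals $\log|z|$ for $y<\epsilon2^{-L}$. Extend it by $\log|z|$ outside $\mathbb D$. Its Riesz measure $\mu$ is a probability measure with the stated support, and Liouville's theorem gives $W(a)=\int\log|z-a|\,d\mu(z)$.

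Expanding at infinity shows that $\int z^kd\mu=0$ for $k\ge1$. So $\mu$ reproduces the value at $0$ of every function harmonic in a disc centred at $0$ that contains the support. On such a disc of radius less than one, containing also $\{V>0\}$, write $\log|h|$ as a harmonic function plus finitely many terms $\log|z-a|$. This gives (13).

Averaging the formula for $W$ over the circle $y=2s$ gives
$$s\,\mu\{y<s\}\le\int(2s-y)^+d\mu=\frac1{2\pi}\int_0^{2\pi}V(e^{-2s+\mathrm i\theta})\,d\theta .$$
Take $s=\epsilon4^{-n}$. The last integrand is at most $2s$, and it vanishes at angular distance greater than $C2^{-n}$ from $F$. Thus $\mu\{y<\epsilon4^{-n}\}\le C\pi_n(F)$.

Let $l(z)$ be the least $l\ge0$ with $y(z)\ge\epsilon4^{-l}$. Then $l(z)\le L$ on the support of $\mu$. The doubling property gives $\varphi(z)\le C(\varphi(\log\frac1\epsilon)+\varphi_{l(z)})$. Finally,
$$\int\varphi_{l(z)}\,d\mu=\varphi_0+\sum_{n<L}(\varphi_{n+1}-\varphi_n)\,\mu\{y<\epsilon4^{-n}\},$$
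which proves (14). ∎

## 5. The main construction

We prove Theorem 2(b) and then the remaining implication of Theorem 1. The function will have the form $f=f_0\prod B_k/B_k(0)$, with finite Blaschke products $B_k$. Its zeros use up almost all the growth allowed by $\varphi$. The factors $B_k$ make $f$ small at additional points, and these points force uniqueness.

We fix a large absolute constant $\kappa\ge1$, and then a small negative power of two $\delta$. Both are specified below. In particular, we require $\delta2^k\le m_n$ for $n\ge T_k$, which is possible because $m_n\ge c\varphi_n$.

### One stage

Take a large $k_*$ with $\delta2^{k_*}\ge1$ and $C_12^{-k_*}\le1/4$, and take $J>0$. Let $K,L,S$ be given by Lemma 4.

For each $k\in[k_*,K]$ choose a set $\mathcal P_k$ of positions of binary digits, consisting of:

- any $\log_2(m_{T_k}/(\delta2^k))$ positions in $(2n_k,4n_k]$, which is possible since $m_{T_k}\le2^{2n_k}$;
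- all $n\in(T_k,L]$ with $m_n=2m_{n-1}$;
- all $n\in(L,L+K]$.

Let $F_k$ consist of the points $e^{2\pi\mathrm ix}$, $0\le x<1$, whose digit in position $L+k$ is $1$ and whose other digits in $\mathcal P_k$ are $0$. The sets $F_k$ are pairwise disjoint unions of $(L+K)$-arcs. Each $F_k$ is invariant under rotation by $2\pi4^{-n_k}$, and
$$\pi_n(F_k)=\begin{cases}\delta2^k/m_n,&T_k\le n\le L,\\ \delta2^k\,2^{-\min(n-L,K)}/m_L,&n\ge L.\end{cases} \tag{15}$$

Let $L'\ge L+K$ be the least integer for which the first inequality below holds:
$$\kappa2^Km_L\le\sum_{n=L+K}^{L'}\sigma_n\le C\kappa2^Km_L. \tag{16}$$
The second inequality follows from minimality, from $\sigma_{n+1}\le2\sigma_n$, and from $\sigma_{L+K}\le2^K\sigma_L\le C2^Km_L$.

Let $B_k$ be the Blaschke product with simple zeros at the points of
$$Z_k=\Lambda\cap\bigcup_{n=L+K}^{L'}\Omega_n(F_k).$$
By (9), (15) and (16), the number $x_k=-\log|B_k(0)|=\sum_{a\in Z_k}y(a)$ satisfies
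$$\tfrac12\kappa\delta2^k\le x_k\le C\kappa\delta2^k, \tag{17}$$
with $C$ independent of $\delta$.

Let $T_k\le n\le L$. The $n$-arcs that meet $F_k$ carry equal shares of the sum $x_k$. Each share is at least $\frac12\kappa m_n2^{-n}$. If $z$ is in level $n$ and $a\in Z_k$ lies over the same $n$-arc as $z$, then $G(z,a)\ge\frac12(1-\rho^2)\ge c2^ny(a)$, with $c$ absolute. We can thus fix $\kappa$ so that
$$\log|B_k|\le-m_n\quad\text{on }\Omega_n(F_k),\qquad T_k\le n\le L. \tag{18}$$

By rotational symmetry, $B_k(z)=\tilde B_k(z^{4^{n_k}})$ for a Blaschke product $\tilde B_k$. Since $y\le4^{-n_k}$ on $Z_k$, the function $-\log|\tilde B_k|$ is positive and harmonic in $|w|<1/e$. Harnack's inequality gives
$$\big|\log|B_k(z)/B_k(0)|\big|\le C2^k\exp(-2^{n_k})\qquad\text{for }y\ge2^{-n_k}. \tag{19}$$
The right side is summable in $k$.

Finally, let $E_k'$ be the union of the sets $\Lambda\cap\Omega_n(F_k)$ over $n\in\mathcal G\cap[T_k,T_{k+1})$ if $k<K$, and over $n\in\mathcal G\cap[T_K,L]$ if $k=K$. For these $n$ we have $\min\{\varphi_n,\varphi_{T_K}\}\asymp2^k$. By (9) and (15),
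$$\sum_{k=k_*}^K\sum_{a\in E_k'}y(a)\ge cS, \tag{20}$$
where $c>0$ is independent of $k_*$ and $J$.

### The function and the set

Carry out stages $j=1,2,\dots$. Let $X_j$ be the sum of the $x_k$ of stage $j$, and put $Y_j=X_1+\dots+X_{j-1}$. In stage $j$ take
$$J=j^2(1+Y_j).$$
After a stage with last level $L'$, choose the next $k_*$ so that $2^{k_*}\ge\varphi_{3L'}$. Different stages then use different indices $k$ and different levels. All the sets $Z_k$ and $E_k'$ are pairwise disjoint subsets of $\Lambda$. Sums and products over $k$ now run over all stages.

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\chi_k=\chi(2^{-k}\Phi),\qquad\Phi_0=\Phi-\sum_kx_k\chi_k .$$
Note that $\chi_k=1$ for $y\le2^{-n_k}$. If a stage has last level $L'$, then the $\chi_k$ of all later stages vanish for $y\ge2^{-3L'}$.

For smooth $\Theta$ and $y<1$, with derivatives of $\varphi$ evaluated at $\log(1/y)$,
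$$y^2(\Theta\circ\Phi)''=\Theta'(\Phi)(\varphi'+\varphi'')+\Theta''(\Phi)\varphi'^2. \tag{21}$$
For $\Theta(s)=s-\sum x_k\chi(2^{-k}s)$, (17) gives $|\Theta'-1|\le C\delta$ and $|\Theta''(s)|\le C\delta/s$. Since $\varphi'\le C\varphi$, we can fix $\delta$ so that $\varphi'/4\le y^2\Phi_0''\le2\varphi'$ on $(0,y_0]$.

Take $f_0$ from Lemma 5, and put
$$f=c_0f_0\prod_k\frac{B_k}{B_k(0)},\qquad E=Z(f_0)\cup\bigcup_k(Z_k\cup E_k').$$
The factors of the product equal $1$ at the origin. By (19) and the Borel–Carathéodory inequality, the product converges locally uniformly to a nonzero function. The set $E$ is separated.

By (19) and $|B_k|\le1$, we have $\log|B_k/B_k(0)|\le x_k\chi_k+C2^k\exp(-2^{n_k})$ throughout $\mathbb D$. Hence, for small $c_0>0$,
$$\log|f|\le\Phi_0+\sum_kx_k\chi_k=\Phi,\qquad y\le y_0. \tag{22}$$
So $f\in A(\varphi)$. At a point of $E_k'$ in level $n$, (18) improves this bound to $\Phi-m_n$, which is at most $-M_{n+2}$ by Lemma 3(a). At all other points of $E$ the function vanishes. Thus $f$ is $M$-small on $E$.

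### Uniqueness

Suppose that a nonzero $g\in A(\varphi+C\omega)$ vanishes on $E$. Dividing by a power of $z$, assume $g(0)\ne0$. From here on, constants may depend on $g$, but not on the stage.

The function $h=g/f_0$ is holomorphic and vanishes on all $Z_k$ and $E_k'$. By (10),
$$\log|h|\le\sum_kx_k\chi_k+C\omega(z) \tag{23}$$
on the circles $y=y_i^*$. Between consecutive circles, $\omega$ varies by a bounded factor and $\Phi-\Phi_0$ is within $O(1)$ of its chord. By the three circles theorem, (23) holds throughout $\mathbb D$ with a larger $C$.

Consider stage $j$, with parameters $k_*,K,L,L',S$. Apply Lemma 6 with $F=\bigcup_{k=k_*}^KF_k$, with $\epsilon=2^{-K}$, and with $L'$ in place of $L$. We have $\varphi(\log\frac1\epsilon)=\varphi_K\le C2^K$. By (15),
$$\sum_{n\le L'}\varphi_n'\pi_n(F)\le C\varphi_{T_K}+2^{K+1}\sum_{n=T_K}^L\frac{\sigma_n}{m_n}+\frac{2^{K+1}}{m_L}\sum_{n=L}^{L+K}2^{L-n}\sigma_n+\frac2{m_L}\sum_{n=L+K}^{L'}\sigma_n .$$
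Each term on the right is $O(2^K)$. For the second use (8), for the third use $\sigma_n\le1.04^{\,n-L}\sigma_L$ and $\sigma_L\le Cm_L$, and for the fourth use (16).

Thus $\int\varphi\,d\mu\le C\varphi_{T_K}$. The monotonicity assumptions on $\omega$ give $\omega\le\omega_{T_K}(1+\varphi/\varphi_{T_K})$, so
$$\int\omega\,d\mu\le C\omega_{T_K}.$$

The $\chi_k$ of later stages vanish on the support of $\mu$, because $K\le L'$. Also $V\ge(1-C_12^{-K})y$ at all points of the sets $Z_k$ and $E_k'$ of stage $j$. Hence (13), (20) and (23) give
$$(1-C_12^{-K})(X_j+cS)\le X_j+Y_j+C\omega_{T_K}.$$
By (17), $2^{-K}X_j\le C$. Therefore $S\le C(1+Y_j)\omega_{T_K}$. For large $j$ this contradicts $S\ge j^2(1+Y_j)\omega_{T_K}$. Theorem 2(b) is proved. ∎

### Proof of Theorem 1, 1 ⇒ 2

Suppose $\int\sigma\varphi/M=\infty$, so that $\psi\ne O(1)$. For $X=A(\varphi)$, apply Theorem 2(b) with $\omega=1$.

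Let $X=A^p(\varphi)$ with $\varphi'$ bounded. Construct the stages as above with $\omega=1$. For stage $j$, let $\eta_j$ be one of the midpoints $y_i^*$ in level $2L'$. The function
$$\gamma_0(s)=\min_j\big(j+|s-\Phi(\eta_j)|\big)$$
is $1$-Lipschitz. Let $\gamma$ be $\delta$ times its convolution with a fixed smooth probability density supported in $[-1,1]$. Then $\gamma\ge0$, $|\gamma'|+|\gamma''|\le C\delta$, and $\gamma(\Phi(\eta_j))\le j+1$. Moreover,
$$\int_{\mathbb R}e^{-p\gamma(s)}ds\le C\sum_je^{-p\delta j}<\infty .$$

Now use
$$\Phi_0=\Phi-\gamma(\Phi)-\sum_kx_k\chi_k.$$
Since $\varphi'$ is bounded, (21) shows that Lemma 5 still applies, provided $\delta$ was fixed small enough. Define $f$ and $E$ as before. Then $E$ is separated, $f$ is $M$-small on $E$, and (22) becomes $\log|f|\le\Phi-\gamma(\Phi)$. The integral defining $A^p(\varphi)$ is therefore at most
$$C+C\int_0^\infty e^{-p\gamma(\varphi(t))}\varphi'(t)\,dt<\infty .$$
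So $f\in A^p(\varphi)$.

Suppose a nonzero $g\in A^p(\varphi)$ vanishes on $E$. Again assume $g(0)\ne0$, and put $h=g/f_0$. By (3) and (10), the mean of $\log|h|$ on the circle $y=\eta_j$ is at most $X_j+Y_j+j+C$. At the points of the sets $Z_k$ and $E_k'$ of stage $j$ we have
$$y-\eta_j\ge(1-2^{1-L'})y\ge(1-2^{1-K})y.$$
The classical Jensen formula and (20) give
$$(1-2^{1-K})(X_j+cS)\le X_j+Y_j+j+C.$$
Thus $S\le C(Y_j+j)$. For large $j$ this contradicts $S\ge j^2(1+Y_j)$. Hence $E$ is a uniqueness set for $A^p(\varphi)$. ∎

## 6. Proof of Theorem 3(b)

By Lemma 3(c), $\sum\sigma_n/m_n=\infty$. Let $F$ consist of the points $e^{2\pi\mathrm ix}$ whose $n$th binary digit is $0$ whenever $m_n=2m_{n-1}$. Then $\pi_n(F)=1/m_n$. Let $\tau$ be the probability measure on $F$ under which the remaining digits are independent and fair. Each $n$-arc meeting $F$ has $\tau$-measure $m_n2^{-n}$.

For a large absolute constant $\kappa$, the bounded function
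$$f(z)=\exp\Big(-\kappa\int\frac{\zeta+z}{\zeta-z}\,d\tau(\zeta)\Big)$$
therefore satisfies $\log|f|\le-m_n$ on $\Omega_n(F)$. So it is $M$-small on $\Omega=\bigcup_{n\in\mathcal G,\,n\ge n_0}\Omega_n(F)$.

For $R\in\mathbb N$, let $E^{(R)}$ be the intersection of $\Omega$ with the grid defined like $\Lambda$, but with $Rq_n$ in place of $q_n$. This set is separated. Suppose a nonzero $g\in A(b\varphi)$ vanishes on it. We may assume $g(0)\ne0$. Lemma 6 with $\epsilon=1/(2C_1)$, together with Lemma 3(b), gives for all $L$
$$cR^2\sum_{n\le L}\frac{\sigma_n}{m_n}\le C_{g,R,b}+Cb\sum_{n\le L}\frac{\varphi_n'}{m_n},$$
where $c$ and $C$ are independent of $g,R,b,L$.

Since $\varphi_n'\le\sigma_n$ and the series on the left diverges, this is impossible when $cR^2>Cb$. If $\varphi'\to0$, it is impossible for $R=1$ and every $b$. ∎
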